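# The symplectic cone of minimal Kähler surfaces: Kodaira dimension one and the first cases of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** T.-J. Li conjectured that on a minimal Kähler surface with $p_g>0$, every class of positive square that pairs non-trivially with the canonical class $K$ contains a symplectic form. Hamilton proved a density version for $E(2m)$, and Dorfmeister and Li proved the conjecture for elliptic surfaces of positive Euler number. We prove it for every such surface with $K^2\le 1$, and for an infinite family of simply connected surfaces of general type with unbounded $K^2$. We also prove Hamilton's density version for all complete intersections of general type.

## 1. Introduction

Let $X$ be a compact connected Kähler surface with its complex orientation and canonical class $K\in H^2(X;\mathbb R)$. The *symplectic cone* $\mathcal C_X\subset H^2(X;\mathbb R)$ is the set of classes of symplectic forms inducing the orientation. It is open, and it is invariant under non-zero scalars and orientation-preserving diffeomorphisms. Put
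$$\mathcal P^{\pm K}=\{\alpha\in H^2(X;\mathbb R):\ \alpha^2>0,\ \pm\alpha\cdot K>0\}.$$

Suppose that $X$ is minimal, $p_g>0$ and $K\neq0$. Every symplectic form has canonical class $\pm K$ [Wi, FM2], and it pairs positively with its own canonical class [Ta]. Hence
$$\mathcal C_X\subset \mathcal P^K\cup\mathcal P^{-K}.\tag{1}$$
**Li's conjecture** [Li, Question 4.9] asserts that equality holds in (1). If $K=0$, it asserts that every class of positive square is symplectic. **Hamilton's weak conjecture** [Ha] asserts that $\mathcal C_X$ is dense in the right-hand side of (1).

### Previously known results

- Hamilton [Ha] proved the weak conjecture for $E(2m)$, and density in a smaller cone for $E(2m-1)$.
- Li's conjecture holds for $T^4$ [Ge] and for the K3 surface [Li]. For $p_g=0$ the cone was determined by Li and Liu [LL].
- The strongest result is due to Dorfmeister and Li [DL2]. They proved Li's conjecture for surfaces of Kodaira dimension one with **positive Euler number**, and also treated their blow-ups.
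- In Euler number zero there are results for torus bundles and for manifolds with circle actions. See [DL1, FV, Bow] and the introduction of [DL2].
- In general type with $p_g>0$, some non-Kähler symplectic classes are known [Dr, LU, LZ]; see also [LN]. To my knowledge, not even the weak conjecture was known for any such surface.

### New results

**Theorem A.** *Let $X$ be any minimal Kähler surface of Kodaira dimension one with $p_g>0$. Then $\mathcal C_X=\mathcal P^K\cup\mathcal P^{-K}$. Moreover, every class in $\mathcal P^K$ contains a symplectic form taming an integrable complex structure, and almost every class in $\mathcal P^K$ is Kähler for some complex structure.*

This removes the Euler number hypothesis of [DL2] for minimal Kähler surfaces. Multiple fibres and monodromy are unrestricted.

Let $1\le a<b<c$ be pairwise coprime integers with $(a,b,c)\ne(1,2,3)$. Define
$$X(a,b,c)=\{x^{ab}+y^{ac}+z^{bc}=t^{abc}\}\subset\mathbb P(1,a,b,c),$$
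where $t,z,y,x$ have weights $1,a,b,c$. This is a smooth simply connected surface with $K$ ample, $p_g>0$ and $K^2=(abc-a-b-c-1)^2$.

**Theorem B.** *The equality $\mathcal C_X=\mathcal P^K\cup\mathcal P^{-K}$ holds for*

1. *every surface $X(a,b,c)$;*
2. *every minimal surface of general type with $K^2=1$ and $p_g>0$.*

A minimal Kähler surface with $p_g>0$ has $K^2\geq 0$. If $K^2=0$, it is a torus, a K3 surface, or of Kodaira dimension one. We therefore obtain:

**Corollary.** *Li's conjecture holds for every minimal Kähler surface with $p_g>0$ and $K^2\le1$.*

**Theorem C.** *Let $X\subset\mathbb{CP}^N$ be a smooth complete intersection surface of general type, for example a surface of degree at least $5$ in $\mathbb{CP}^3$. Then $\mathcal C_X$ contains every class of $\mathcal P^K\cup\mathcal P^{-K}$ outside the countably many planes $\mathbb RK+\mathbb R\xi$ with $\xi\in H^2(X;\mathbb Z)$. In particular, the weak conjecture holds for $X$.*

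We do not settle all classes in these exceptional planes, and Li's conjecture remains open in general.

### Sources of the ideas

Deforming to a complex structure with few curves is a method used for K3 surfaces and tori in [Li, LMS, EV]. The deformation in §3 is Kodaira's twisting of an elliptic fibration, written in the style of Verbitsky's degenerate twistor deformations [V2]. Our use of Ratner's theorem follows [V1, EV]. The use of a Lagrangian torus, a dual sphere and inflation is adapted from [Ha].

By (1) and scaling, it suffices in each theorem to treat classes in $\mathcal P^K$. We identify $H_2$ with $H^2$ by Poincaré duality.

## 2. Kähler classes and symplectic classes

We use two theorems of Buchdahl [Bu] and Lamari [La].

**(K1)** A compact complex surface with even $b_1$ is Kähler.

**(K2)** On a compact surface with a Kähler class $\kappa$, a real $(1,1)$-class $\beta$ is Kähler if and only if $\beta^2>0$, $\beta\cdot\kappa>0$, and $\beta\cdot C>0$ for every irreducible curve $C$.

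Write $\alpha^{1,1}$ for the $(1,1)$-component of a real class $\alpha$. It is the orthogonal projection of $\alpha$ along the positive definite space $(H^{2,0}\oplus H^{0,2})_{\mathbb R}$. The next observation is well known [Dr, LZ].

**Lemma 2.1.** *If $\alpha^{1,1}$ is a Kähler class on $(X,J)$, then $\alpha$ contains a symplectic form taming $J$.*

*Proof.* Represent $\alpha$ by $\omega+\Omega+\bar\Omega$, with $\omega$ a Kähler form and $\Omega$ a holomorphic $2$-form. We have $\Omega(e,Je)=0$ for every tangent vector $e$. So this closed form is positive on $(e,Je)$ for $e\neq0$. ∎

## 3. Proof of Theorem A

The surface has a relatively minimal elliptic fibration $\pi:X\to B$, and $K$ is a positive multiple of the fibre class $F$.

We may assume that every fibre has irreducible support. If the Euler number is zero this is automatic, because every fibre is a multiple of a smooth elliptic curve. Otherwise, by Moishezon's theorem, $X$ is deformation equivalent to an elliptic surface whose singular fibres are irreducible nodal curves or multiples of smooth elliptic curves [Mo, Part II, §1; FM1]. A deformation gives an orientation-preserving diffeomorphism that preserves $K$.

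**Step 1: a family of complex structures.** Choose a coordinate disc $\Delta\subset B$ of regular values such that
$$\pi^{-1}(\Delta)=(\Delta\times\mathbb C)/\{(s,z)\sim(s,z+m+n\tau(s)),\ m,n\in\mathbb Z\},$$
with $\tau$ holomorphic. For $g\in C_c^\infty(\Delta,\mathbb C)$, define an almost complex structure $J_g$ as follows. Outside $\pi^{-1}(\Delta)$ it is the original structure. Over $\Delta$, its $(1,0)$-forms are spanned by
$$ds\quad\text{and}\quad\theta=dz+g(s)\,d\bar s.$$
A deck transformation changes $\theta$ by $n\tau'(s)\,ds$, so this span is well defined. We have $ds\wedge d\bar s\wedge\theta\wedge\bar\theta=ds\wedge d\bar s\wedge dz\wedge d\bar z$, so $J_g$ is an almost complex structure with the given orientation.

The form $d\theta=g_s\,ds\wedge d\bar s$ lies in the ideal generated by $ds$, so $J_g$ is integrable. By (K1) it is Kähler. The map $\pi$ remains holomorphic, with the same fibres.

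**Step 2: the periods.** Let $V\neq0$ be the space of holomorphic $2$-forms of the original structure. Over $\Delta$, each $\Omega\in V$ equals $f_\Omega(s)\,ds\wedge dz$, because holomorphic functions are constant on the fibres. The form
$$\Omega_g=\Omega+\pi^*(f_\Omega\, g\;ds\wedge d\bar s)$$
is closed and equals $f_\Omega\,ds\wedge\theta$ over $\Delta$. So it is a holomorphic $2$-form for $J_g$. The map $\Omega\mapsto\Omega_g$ is injective. It gives all holomorphic $2$-forms of $J_g$, since $p_g=(b^+-1)/2$ does not depend on $g$. In cohomology,
$$[\Omega_g]=[\Omega]+\lambda_g(\Omega)F,\qquad \lambda_g(\Omega)=\int_\Delta f_\Omega\, g\;ds\wedge d\bar s .$$

If $\lambda_g(\Omega)=0$ for all $g$, then $f_\Omega=0$ and hence $\Omega=0$. Therefore the linear map $g\mapsto\lambda_g\in V^*$ is surjective. For each $\lambda\in V^*$, choose $g$ with $\lambda_g=\lambda$ and write $J_\lambda=J_g$. Then
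$$H^{2,0}(X,J_\lambda)=\{[\Omega]+\lambda(\Omega)F:\ \Omega\in V\}.\tag{2}$$
A real class is of type $(1,1)$ exactly when it is orthogonal to $H^{2,0}$. So a real class $\xi$ with $\xi\cdot F\ne0$ is of type $(1,1)$ for exactly one parameter, namely
$$\lambda^\xi(\Omega)=-\frac{\xi\cdot[\Omega]}{\xi\cdot F}.$$

**Step 3: the Kähler cone for most $\lambda$.** The set
$$Z=\{\lambda^\xi:\ \xi\text{ integral},\ \xi\cdot F\neq0\}\subset V^*$$
is countable, so its complement is dense. Let $\lambda\notin Z$. Every irreducible $J_\lambda$-curve $C$ has $C\cdot F=0$, so it lies in a fibre. Its class is therefore a positive multiple of $F$.

Let $\kappa$ be a Kähler class for $J_\lambda$. The space $H^{1,1}_{\mathbb R}$ is Lorentzian, $F^2=0$ and $F\cdot\kappa>0$. Hence a real $(1,1)$-class $\beta$ with $\beta^2>0$ and $\beta\cdot F>0$ also has $\beta\cdot\kappa>0$. By (K2), *every such $\beta$ is Kähler for $J_\lambda$.*

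**Step 4: conclusion.** Let $\alpha\in\mathcal P^K$, so that $\alpha\cdot F>0$. Let $\beta_\lambda$ be its $(1,1)$-component for $J_\lambda$. By (2), $\beta_\lambda$ depends continuously on $\lambda$, and $\beta_\lambda=\alpha$ for $\lambda=\lambda^\alpha$. Also $\beta_\lambda\cdot F=\alpha\cdot F$, because $F$ is always of type $(1,1)$.

Choose $\lambda\notin Z$ so close to $\lambda^\alpha$ that $\beta_\lambda^2>0$. By Step 3, $\beta_\lambda$ is Kähler. By Lemma 2.1, $\alpha$ contains a symplectic form taming $J_\lambda$.

If $\lambda^\alpha\notin Z$, then $\alpha$ itself is Kähler for $J_{\lambda^\alpha}$. On each hyperplane $\{\alpha\cdot F=\text{const}>0\}$, the map $\alpha\mapsto\lambda^\alpha$ is affine. It is surjective, because $(H^{2,0}\oplus H^{0,2})_{\mathbb R}\subset F^\perp$ maps isomorphically onto $V^*$ under the intersection pairing. So the preimage of $Z$ has measure zero. ∎

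## 4. Large monodromy and the proof of Theorem C

Let $X$ be a fibre of a smooth projective family of surfaces over a smooth connected quasi-projective variety $U$. Assume that the fibres have ample canonical class and $p_g>0$. Fix a positive rational multiple $h$ of $K$, and put
$$\Lambda=h^\perp\subset H^2(X;\mathbb Z)/\text{torsion}.$$
This lattice has signature $(2p_g,b^-)$. Let $\Gamma\subset O(\Lambda)$ be the monodromy group. Its elements are induced by orientation-preserving diffeomorphisms fixing $h$. Hence
$$W=\{v\in\Lambda_{\mathbb R}:\ h+v\in\mathcal C_X\}$$
is open and $\Gamma$-invariant. Li's conjecture for $X$ is equivalent to the statement
$$v^2>-h^2\ \Longrightarrow\ v\in W.\tag{3}$$

Each point $u$ of the universal cover $\widetilde U$ gives a complex structure on $X$ up to isotopy, and hence a projection $v\mapsto v_u^{1,1}$ of $\Lambda_{\mathbb R}$. Call $u$, and its image in $U$, *general* if no non-zero element of $\Lambda$ has type $(1,1)$ at $u$.

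**Lemma 4.1.** *If $u$ is general and $(v_u^{1,1})^2>-h^2$, then $v\in W$.*

*Proof.* At $u$, the class of every curve is a positive multiple of the Kähler class $h$. The class $\beta=h+v_u^{1,1}$ has $\beta^2>0$ and $\beta\cdot h=h^2>0$. Apply (K2) and Lemma 2.1. ∎

For the rest of this section assume:

**(M)** $\Gamma$ has finite index in $O(\Lambda)$, and $b^-\geq3$.

Let $G=SO(\Lambda_{\mathbb R})^0$ and $\Gamma_0=\Gamma\cap G$. By the theorem of Borel and Harish-Chandra, $\Gamma_0$ is a lattice in $G$. We use two results about a connected closed subgroup $H\subset G$ generated by unipotent one-parameter subgroups; see [Mor].

- *Borel density.* Every lattice in $H$ has the same Zariski closure as $H$.
- *Ratner's theorem* [Ra]. We have $\overline{\Gamma_0H}=\Gamma_0H'$ for a closed connected subgroup $H'\supset H$ in which $\Gamma_0\cap H'$ is a lattice.

The next two lemmas are standard, and we include their proofs.

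**Lemma 4.2.** *The non-general points of $\widetilde U$ form a countable union of proper closed analytic subsets.*

*Proof.* For $0\ne\xi\in\Lambda$, the locus where $\xi$ has type $(1,1)$ is closed and analytic. If it were all of $\widetilde U$, every element of $\Gamma\xi$ would have type $(1,1)$ everywhere. By Borel density $\Gamma$ acts irreducibly on $\Lambda_{\mathbb R}$, so $\Gamma\xi$ spans $\Lambda_{\mathbb R}$. This contradicts $p_g>0$. ∎

For $\nu\in\mathbb R$, let $Q_\nu=\{v\in\Lambda_{\mathbb R}\setminus\{0\}:v^2=\nu\}$. Both indices of $\Lambda$ are at least $2$, so $Q_\nu$ is connected and $G$ acts transitively on it.

**Lemma 4.3.** *If $v\in Q_\nu$ is not a real multiple of a vector of $\Lambda$, then $\Gamma v$ is dense in $Q_\nu$.*

*Proof.* Let $(m,n)$ be the signature of $\Lambda$, and let $H$ be the identity component of the stabiliser of $v$. According as $\nu>0$, $\nu<0$ or $\nu=0$, this group is
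$$SO(m-1,n)^0,\qquad SO(m,n-1)^0,\qquad SO(m-1,n-1)^0\ltimes\mathbb R^{m+n-2}.$$
In each case $H$ is generated by unipotent one-parameter subgroups, and its space of fixed vectors is $\mathbb Rv$. Let $H'$ be given by Ratner's theorem.

The map $A\mapsto Av$ identifies the $H$-module $\mathfrak g/\mathfrak h$ with $v^\perp$. For $\nu\ne0$ this module is irreducible. For $\nu=0$ its only proper non-zero submodule is $\mathbb Rv$. That submodule corresponds to the parabolic subgroup stabilising $\mathbb Rv$, whose identity component is not unimodular and so has no lattice. Thus $H'=H$ or $H'=G$.

If $H'=H$, Borel density shows that the fixed space of $\Gamma_0\cap H$ is $\mathbb Rv$. This space is defined over $\mathbb Q$, contrary to the hypothesis. So $H'=G$, and $\Gamma_0v=\Gamma_0Hv$ is dense in $Gv=Q_\nu$. ∎

**Proposition 4.4.** *Assume (M). If $v^2>-h^2$ and $v$ is not a real multiple of a vector of $\Lambda$, then $v\in W$.*

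*Proof.* Fix a general point $u$. By Lemma 4.1, $W$ contains the open set
$$O_u=\{w\in\Lambda_{\mathbb R}:\ (w_u^{1,1})^2>-h^2\}.$$
This set meets $Q_\nu$ for every $\nu>-h^2$:

- for $\nu>0$, take $w\in Q_\nu$ with $w_u^{1,1}=0$;
- for $\nu<0$, take $w\in Q_\nu$ of type $(1,1)$;
- for $\nu=0$, take a small non-zero isotropic vector.

By Lemma 4.3, $\Gamma v$ meets $O_u$. Since $W$ is $\Gamma$-invariant, $v\in W$. ∎

**Proof of Theorem C.** Take the family of all smooth complete intersections of the given multidegree. Here $K=\mathcal O(k)$ with $k\geq1$, so $K$ is ample and $p_g\ge4$. Since $b_1=0$, Noether's formula and the inequality $K^2\le9\chi(\mathcal O_X)$ give
$$b^-=10p_g+9-K^2\ge p_g\geq 4.$$
By theorems of Beauville and Ebeling [Be, Eb2], the monodromy group of this family has finite index in $O(\Lambda)$. So (M) holds, and Proposition 4.4 gives the result. The exceptional planes have dense complement because $b_2>2$. ∎

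## 5. Proof of Theorem B(1)

Multiples of lattice vectors have discrete $\Gamma$-orbits, so they need a separate argument. For $X(a,b,c)$ we classify these orbits and construct a symplectic form for each of them.

Put $d=abc$ and $(p,q,r)=(ab,ac,bc)$. The hypotheses on $a,b,c$ give
$$p\ge2,\qquad q\ge4,\qquad r\ge10,\qquad k:=d-1-a-b-c\ge1 .$$
Let $\mathbb P^\circ$ be $\mathbb P(1,a,b,c)$ with the three coordinate points of $\{t=0\}$ removed. The weights are pairwise coprime, so $\mathbb C^*$ acts freely over $\mathbb P^\circ$. Thus $\mathbb P^\circ$ is smooth and carries the line bundle $\mathcal O(1)$.

The chart $t=1$ is $\mathbb C^3$. We identify weighted forms of degree $d$ with polynomials in $x,y,z$ whose monomials $x^iy^jz^l$ satisfy
$$i/p+j/q+l/r\le1.\tag{4}$$
Let $U$ be the Zariski open set of forms whose zero scheme is smooth and contained in $\mathbb P^\circ$. It contains the equation of $X=X(a,b,c)$.

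Take $h=c_1(\mathcal O(1))|_X$. Then $h$ is ample, $h^2=d/(abc)=1$, and $K=kh$ by adjunction. The section $t^k$ shows that $p_g>0$. We use the notation of §4.

### 5.1. The monodromy group

**Lemma 5.1.** *The lattice $\Lambda$ is even and unimodular, condition (M) holds, and $\Gamma$ acts transitively on the primitive vectors of $\Lambda$ of any given square.*

*Proof.* The curve $C=X\cap\{t=0\}$ is smooth, connected and dual to $h$. Its complement $M$ is the Milnor fibre of $f=x^p+y^q+z^r$. Since $M$ is simply connected, so is $X$. Since $h^2=1$, the lattice $\Lambda$ is unimodular.

In the exact sequence
$$H_2(M)\to H_2(X)\to H_2(X,M)\cong\mathbb Z,$$
the second map is intersection with $C$. So the Milnor lattice $L=H_2(M)$ maps onto $\Lambda$, preserving the form. Hence $L\cong\Lambda\oplus\operatorname{rad}L$, and $\Lambda$ is even.

The singularity $f$ deforms to $x^2+y^3+z^7$. The Milnor lattice of the latter is the sum of two hyperbolic planes and the negative definite lattice $E_8$. This non-degenerate lattice embeds in $L$, and hence in $\Lambda$. In particular $b^-\ge8$.

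We use Ebeling's theorem [Eb1; Eb3, Theorem 34] in the following form. If the Milnor lattice $L$ of an isolated surface singularity in $\mathbb C^3$ has positive index at least two, then its monodromy group consists of all isometries that act trivially on $\operatorname{coker}(L\to L^*)$ and have real spinor norm one. The second condition means preserving the orientation of maximal positive definite subspaces.

Let $O^+(\Lambda)$ be the subgroup of real spinor norm one. In our case $\operatorname{coker}(L\to L^*)=(\operatorname{rad}L)^*$. So $\gamma\oplus\mathrm{id}$ lies in the monodromy group of $f$ for every $\gamma\in O^+(\Lambda)$.

That group is generated by loops of regular values $\zeta$ of a Morsification $f+\ell$, with $\ell$ a small generic linear form. The polynomials $f+\ell-\zeta$ satisfy (4). Their zero sets are smooth in $\mathbb C^3$ and have the same smooth curve $C$ at infinity. So these loops lie in $U$, and $\Gamma\supset O^+(\Lambda)$. This proves (M).

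Finally, in an even unimodular lattice containing two orthogonal hyperbolic planes, any two primitive vectors of the same square are related by a product of Eichler transvections [GHS, Proposition 3.3]. These are unipotent, so they lie in $O^+(\Lambda)$. ∎

Clearly $0\in W$. By Proposition 4.4 and Lemma 5.1, statement (3) now follows from the next proposition.

**Proposition 5.2.** *For each $n\in\mathbb Z$ there is a primitive $w\in\Lambda$ with $w^2=2n$ such that $\mu w\in W$ for all $\mu>0$ with $(\mu w)^2>-1$.*

In proving this we may replace $X$ by any member of $U$, since parallel transport preserves $h$, $\Lambda$ and $W$.

### 5.2. The case $n<0$

Let $\Phi_0$ be a generic linear combination of
$$x^2,\quad y^3,\quad z^5,\quad x^p,\quad y^q,\quad z^r.$$
These monomials satisfy (4), and the only base point of the linear system is the origin of $\mathbb C^3$. The surface $X_0=\{\Phi_0=0\}$ lies in $\mathbb P^\circ$, and by Bertini's theorem it is smooth away from the origin. At the origin its equation is $u_1(x)x^2+u_2(y)y^3+u_3(z)z^5=0$ with units $u_i$. This is a rational double point of type $E_8$.

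By Lemma 4.2, choose a general $\Phi_1\in U$. Put $\Phi_s=(1-s)\Phi_0+s\Phi_1$ and $X_s=\{\Phi_s=0\}$. The parameters with $\Phi_s\in U$ form a connected curve containing a general point. So, again by Lemma 4.2, all but countably many $\Phi_s$ are general.

By simultaneous resolution of rational double points [Br], after a base change $s=\sigma^N$ there is a smooth proper family $Y_\sigma$ over a disc, mapping to the family $X_{\sigma^N}$, such that $Y_\sigma=X_{\sigma^N}$ for $\sigma\neq0$ and $Y_0$ is the minimal resolution of $X_0$. The class $h$ is pulled back from $\mathbb P^\circ$, so it is orthogonal to the exceptional curves of $Y_0$. These curves span a copy of $E_8$ in $\Lambda$, which has type $(1,1)$ on $Y_0$. It is a primitive sublattice because it is unimodular.

The lattice $E_8$ contains a primitive vector of every negative even square. To see this, use the model $D_8\cup(D_8+(\frac12,\dots,\frac12))$ with minus the Euclidean form. Write $2|n|-1=m_1^2+\dots+m_4^2$ and take
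$$w=(1,0,m_1,m_2,m_3,m_4,0,0).$$
The coordinate sum is even, so $w\in D_8$, and $w^2=2n$. Coordinates of vectors in $E_8$ differ by integers, so the first two coordinates show that $w$ is primitive.

Let $v=\mu w$ with $v^2>-1$. The Hodge decomposition of $Y_\sigma$ varies continuously, so $v_\sigma^{1,1}\to v$ as $\sigma\to0$. Choose a small $\sigma\neq0$ such that $Y_\sigma$ is general and $(v_\sigma^{1,1})^2>-1$. Lemma 4.1 gives $v\in W$.

### 5.3. A Lagrangian torus with a dual sphere

Let $\omega$ be the Kähler form on $\mathbb P^\circ$ obtained by symplectic reduction from $\mathbb C^4$, scaled to represent $c_1(\mathcal O(1))$. Sign changes of the coordinates preserve $\omega$, and complex conjugation reverses it.

**Lemma 5.3.** *Some member of $U$ contains an embedded $\omega$-Lagrangian torus $T$ and an embedded $\omega$-Lagrangian sphere $S$ that meet transversally in exactly one point.*

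*Proof.* Put
$$s=y^2-z^3+3z,\qquad R=x^2+s^2-1,\qquad A=\{R=0\}\subset\mathbb C^3 .$$
The polynomial $R$ satisfies (4), because $p\ge2$, $q\ge4$ and $r\ge10$. A singular point of $A$ would have $x=0$, $s=\pm1$ and $ds=0$. But the critical values of $s$ are $\pm2$. So $A$ is smooth.

The anti-symplectic involutions
$$\iota_1(x,y,z)=(\bar x,\bar y,\bar z),\qquad \iota_2(x,y,z)=(-\bar x,-\bar y,\bar z)$$
preserve $A$. Their fixed sets in $A$ are therefore Lagrangian submanifolds.

*The torus.* The fixed set of $\iota_1$ consists of the real solutions of
$$x^2+s^2=1,\qquad y^2=z^3-3z+s.$$
For $|s|\le1$ the cubic has three real roots $e_1<-1<e_2<1<e_3$. So the part of the second curve with $z\le1$ is one smooth oval, lying over $[e_1,e_2]$. These ovals form a trivial circle bundle over $-1\le s\le1$. Its pull-back to the circle $x^2+s^2=1$ is a torus $T$, namely the part of the fixed set with $z<1$.

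*The sphere.* On the fixed set of $\iota_2$ write $x=i\xi$ and $y=i\eta$, with $\xi,\eta,z$ real. Then $s$ is real and $s^2=1+\xi^2$. The part with $s>0$ is the zero set of
$$\psi=\eta^2+z^3-3z+\sqrt{1+\xi^2}.$$
On the half-space $z\ge-1$, the function $\psi$ is proper and bounded below, and $\psi\ge3$ on the boundary. Its only interior critical point is the non-degenerate minimum $(\xi,\eta,z)=(0,0,1)$, with value $-1$. Hence $S=\{\psi=0,\ z>-1\}$ is a sphere.

*The intersection.* A point of $T\cap S$ has $x=y=0$, $s=1$ and $-1<z<1$. The equation $z^3-3z+1=0$ has exactly one root in this interval, so there is exactly one such point. There $\partial R/\partial z=6(1-z^2)\ne0$, so $(x,y)$ are local coordinates on $A$. In these coordinates $T=\mathbb R^2$ and $S=i\mathbb R^2$, so the intersection is transverse.

*Moving into $U$.* Fix $\Phi\in U$. Then $R+\varepsilon\Phi\in U$ for all but finitely many $\varepsilon$. Near the compact set $T\cup S$, and for small real $\varepsilon$, the surfaces $\{R+\varepsilon\Phi=0\}$ form a smooth family of symplectic submanifolds of $(\mathbb C^3,\omega)$. Symplectic parallel transport embeds a neighbourhood of $T\cup S$ in $A$ symplectically into each of them. ∎

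### 5.4. The case $n\geq0$

Work on the surface $(X,\omega)$ given by Lemma 5.3. Since $[\omega]=h$, the class of any closed oriented Lagrangian surface lies in $\Lambda$. Choose a Weinstein neighbourhood $T\times D^2$ of $T$, on which
$$\omega=d\vartheta_1\wedge d\rho_1+d\vartheta_2\wedge d\rho_2.$$

**Suppose $n=0$.** Take $w=[T]$. It has square zero, and it is primitive because $T\cdot S=\pm1$. It is represented by a Thom form $\chi=\varphi(\rho)\,d\rho_1\wedge d\rho_2$, with $\varphi$ compactly supported in $D^2$. We have $\omega\wedge\chi=\chi\wedge\chi=0$. So $\omega+\mu\chi$ is symplectic for every $\mu$, and $\mu w\in W$.

**Suppose $n>0$.** Take $n+1$ disjoint Lagrangian tori $T\times\{\rho^{(j)}\}$ so close to $T$ that each meets $S$ transversally in one point. Perform Lagrangian surgery [Po] at these $n+1$ points. The result is an embedded connected Lagrangian surface $\Sigma$. It is the connected sum of a sphere and $n+1$ tori, so it is orientable of genus $n+1$.

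Orient $\Sigma$ and put $w=[\Sigma]$. Then $w=\pm[S]+j[T]$ for some integer $j$. So $w\cdot[T]=\pm1$, and $w$ is primitive. The normal bundle of $\Sigma$ is its cotangent bundle, so
$$w^2=2(n+1)-2=2n>0.$$

As in [Go, Lemma 1.6], choose a closed $2$-form $\chi$ in the class $w$ that restricts to a positive area form on $\Sigma$. This is possible because $\int_\Sigma w>0$ and exact forms on $\Sigma$ extend to exact forms on $X$. For all small $\delta>0$, the form $\omega+\delta\chi$ is symplectic and $\Sigma$ is a symplectic surface for it.

The inflation lemma [LM] states the following. If $\Sigma$ is a closed connected embedded symplectic surface of non-negative square in a closed symplectic four-manifold $(X,\omega')$, then $[\omega']+\mu'[\Sigma]$ is a symplectic class for every $\mu'\geq0$. Thus $h+\mu w\in\mathcal C_X$ for all $\mu\ge\delta$. Since $\delta$ can be arbitrarily small, $\mu w\in W$ for all $\mu>0$.

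This proves Proposition 5.2, and with it Theorem B(1). ∎

## 6. Proof of Theorem B(2)

Let $X$ be minimal of general type with $K^2=1$ and $p_g>0$. By the classical description of these surfaces ([Ho, Ca1]; see [FPR, Theorem 3.3]), there are two possibilities:

- $p_g=2$, and the canonical model is a hypersurface of degree $10$ in the smooth locus of $\mathbb P(1,1,2,5)$;
- $p_g=1$, and the canonical model is a complete intersection of bidegree $(6,6)$ in the smooth locus of $\mathbb P(1,2,2,3,3)$.

In both cases $b_1=0$. The canonical model has only rational double points. By simultaneous resolution, $X$ is deformation equivalent to any smooth surface of the same description. In the first case $X$ is therefore deformation equivalent to $X(1,2,5)$, and §5 applies.

In the second case, let $U$ be the space of pairs of sextics defining smooth complete intersections in the smooth locus. We may assume that $X$ is a member of this family, and we take $h=K$. The lattice $\Lambda$ has signature $(2,18)$. Consider the period map
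$$\phi:\widetilde U\to D,\qquad u\mapsto (H^{2,0}_u\oplus H^{0,2}_u)_{\mathbb R}.$$
Here $D$ is a component of the space of oriented positive $2$-planes in $\Lambda_{\mathbb R}$. It is a bounded symmetric domain of complex dimension $18$. Catanese proved that these surfaces have $18$ moduli and that their period map is generically of rank $18$ [Ca1, Ca2]. So $\phi(\widetilde U)$ contains an open set.

**Lemma 6.1.** *The periods of general points of $\widetilde U$ are dense in $D$.*

*Proof.* Choose a torsion-free subgroup $\Gamma_1\subset O^+(\Lambda)$ of finite index, and put $\Gamma_2=\Gamma\cap\Gamma_1$. Let $U_1\to U$ be the finite connected cover corresponding to the preimage of $\Gamma_2$ in $\pi_1(U)$.

The quotient $\Gamma_1\backslash D$ is a smooth quasi-projective variety [BB]. By Borel's theorem [Bor], the holomorphic map $U_1\to\Gamma_1\backslash D$ is algebraic. It is dominant because its image contains an open set.

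Under a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index. Indeed, over a dense Zariski open subset the morphism is a topological fibre bundle whose fibre has finitely many components, and the fundamental group of that subset surjects onto that of the target. Here the image is $\Gamma_2\subset\Gamma_1$. So $\Gamma_2$ has finite index in $O(\Lambda)$, and (M) holds.

The same theorems now apply to $U_1\to\Gamma_2\backslash D$. This map is a dominant morphism, so it has dense image. The set $\phi(\widetilde U)$ is $\Gamma_2$-invariant, so it is the full preimage of that image and is dense in $D$. Finally, general points are dense in $\widetilde U$ by Lemma 4.2. ∎

Now let $0\neq v\in\Lambda_{\mathbb R}$ with $v^2=\nu>-1$. Let $D_v\subset D$ be the open set of planes $P$ such that the orthogonal projection of $v$ to $P^\perp$ has square greater than $-1$.

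This set is non-empty. Indeed, the set $O_u$ in the proof of Proposition 4.4 meets $Q_\nu=Gv$, and if $gv\in O_u$ then $g^{-1}\phi(u)\in D_v$.

By Lemma 6.1, $D_v$ contains the period of a general point. Lemma 4.1 gives $v\in W$. This proves (3), and with it Theorem B(2). ∎
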